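\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\rmC}{\mathrm C}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\eps}{\varepsilon}

\title{On the duality between modulus and plans:\\ endpoint exponents and general function norms}
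\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrosio, Di Marino and Savar\'e proved that, for $1<p<\infty$, the $p$-modulus of a Souslin family of measures is dual to the probability measures on the family with barycenter in $L^q$. We prove that the same holds for $p=\infty$, a case recorded as open by Bate, Eriksson-Bique and Soultanis, and we determine all the function norms for which this duality is true. Both results come from a duality formula valid for every function norm, the $L^1$ norm included, in which the lower limit defining Martio's approximation modulus is iterated along the countable ordinals. For $p=1$ the iteration cannot be stopped at any countable ordinal, even if one only wants to identify the negligible Borel families of plane curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a Polish space with a reference measure $\mm$. Following Fuglede \cite{Fuglede}, the size of a family $\Gamma$ of Borel measures on $X$ can be measured by
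\[
\Mod_{L^p}(\Gamma):=\inf\Big\{\|f\|_{L^p(\mm)}:\ f:X\to[0,\infty]\text{ Borel},\ \int_Xf\,\d\mu\ge1\text{ for all }\mu\in\Gamma\Big\}.
\]
For finite $p$ the usual $p$-modulus is the $p$-th power of this number, and curves enter the picture through their length measures. Lower bounds for the modulus are provided by \emph{plans}, that is, probability measures $\pi$ on $\Gamma$, whose barycenter $\bar\pi=\int\mu\,\d\pi(\mu)$ has a density in $L^q(\mm)$, with $1/p+1/q=1$. The main theorem of Ambrosio, Di Marino and Savar\'e \cite[Theorem~5.1]{ADS} says that these bounds are sharp: if $1<p<\infty$, $\mm$ is finite and $\Gamma$ is a Souslin family of finite measures, then
\begin{equation}\label{eq:ADS}
\Mod_{L^p}(\Gamma)=C_{L^p}(\Gamma):=\sup\Big\{\frac1{\|g\|_{L^q(\mm)}}:\ \pi(\Gamma)=1,\ \bar\pi=g\mm\Big\}.
\end{equation}
Their proof treats compact families by the Hahn--Banach theorem, using continuous functions $f$, and reaches Souslin families by showing that the modulus is a Choquet capacity.

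The exponent $p=1$ was studied by Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio \cite{HKMM}. Formula \eqref{eq:ADS} survives for compact families (see also \cite{DE,AILP} for curves), but not in general. The natural substitute for the $1$-modulus is Martio's approximation modulus $\AM$ \cite{Martio}, where $f$ is replaced by a sequence with $\liminf_n\int f_n\,\d\mu\ge1$. For locally compact $X$ it is shown in \cite{HKMM} that $\AM(\Gamma)$ is the infimum of the content $C_{L^1}$ over the $F_\sigma$ supersets of $\Gamma$ in the weak$^*$ topology of $\rmC_0(X)^*$. This does not give a formula for the content itself, because $\AM$, unlike $C_{L^1}$, is not continuous along increasing sequences of families \cite{HKMM}.

For $p=\infty$ the question is whether a family of positive $\infty$-modulus carries a plan with absolutely continuous barycenter. It arises in the theory of Alberti representations: Bate, Eriksson-Bique and Soultanis \cite[Section~1.3]{BES} point out that this duality is not known, for curves or for curve fragments. They use instead a form of Rainwater's lemma \cite{Rainwater}, which gives plans only on subfragments. Indeed that lemma, like Mokobodzki's related separation theorems for measure-convex sets (see \cite{Talagrand} and \cite[Chapter~IX]{KL}), distinguishes singular from nonsingular barycenters, whereas here the singular part has to vanish. Neither half of the proof in \cite{ADS} applies, since continuous functions do not approximate in $L^\infty$ and the $\infty$-modulus is not a Choquet capacity.

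In this paper we settle both endpoints. It costs nothing to replace the $L^p$ norm by an arbitrary function norm $\|\cdot\|_E$, to let $\mm$ be $\sigma$-finite, and to allow infinite measures in $\Gamma$. By iterating Martio's lower limit we define moduli
\[
\Mod_E=\AM^0_E\ \ge\ \AM^1_E\ \ge\ \dots\ \ge\ \AM^\alpha_E\ \ge\ \dots\ \ge\ \AM_E^{\omega_1},
\]
indexed by the ordinals up to the first uncountable one, with $\AM^1_{L^1}=\AM$. Our results are the following.
\begin{itemize}
\item[(A)] For every function norm and every Souslin family, $C_E(\Gamma)=\AM_E^{\omega_1}(\Gamma)$ (Theorem~\ref{thm:main}).
\item[(B)] The identity $C_E=\Mod_E$ holds for all Souslin families if and only if $E$ has the Fatou property and every bounded sequence in $E$ has an order bounded sequence of forward convex combinations (Theorem~\ref{thm:char}).
\item[(C)] In particular, \eqref{eq:ADS} holds for all $1<p\le\infty$. For a Souslin family of finite measures, either a single $\mm$-negligible set is charged by all its members, or the family carries a plan with barycenter in $L^1(\mm)$ (Theorem~\ref{thm:infty}).
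\item[(D)] For $p=1$ the ordinal $\omega_1$ in (A) is optimal: for every countable $\alpha$ there is a Borel family of injective Lipschitz curves in $\R^2$ with $C_{L^1}(\Gamma)=0<\AM^\alpha_{L^1}(\Gamma)$ (Theorem~\ref{thm:one}).
\end{itemize}
The criterion (B) is easy to use. For instance, the duality is true for exponential Orlicz norms, and false for weak $L^p$ (Corollary~\ref{cor:examples}).

The proof of (A) follows the construction of a compact subset in Choquet's theorem \cite{Choquet}, \cite[30.13]{Kechris}, and ends with a Hahn--Banach argument as in \cite{ADS}. The new point is that the set function changes during the construction. At the $k$-th step we allow the admissible functions to be corrected, at no cost, by a function bounded by $k$ whose integral is below a threshold chosen at that step. These corrections make up for the lack of continuous approximations, and the thresholds become a modulus of absolute continuity for the barycenter.

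Several ingredients come from earlier work. Moduli with respect to function norms appear in \cite{Maly,HMM}. The equality $\AM^1_E=\Mod_E$ was proved for reflexive $E$ in \cite{HMM}, where its failure in $L^{p,1}$ is also shown, and it was noted for $L^\infty$ in \cite{DEKS}. Closure under transfinitely iterated lower limits was used by Vovk \cite{Vovk} in a superhedging duality. The convexity condition in (B) was studied for Orlicz spaces by Delbaen and Owari \cite{DO}.

Part I contains the proofs of (A) and (B), which do not rely on \eqref{eq:ADS}. Part II deals with the endpoint exponents: Section~\ref{sec:infty} is devoted to (C) and to its consequences for curves, and Section~\ref{sec:one} to (D).

\medskip
\centerline{Main notation}
\smallskip
\begin{center}
\begin{tabular}{ll}
$\cL_+(X)$ & Borel functions $X\to[0,\infty]$, not identified a.e.\\
$(\mu_y)_{y\in Y}$, $\Phi_f$ & A kernel, and the function $y\mapsto\int_Xf\,\d\mu_y$\\
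$w$ & A strictly positive function with $\|w\|_E\le1$\\
$\cA^\alpha$, $\cA$ & Iterated lower limits of functions $\Phi_f$ with $\|f\|_E\le1$\\
$\bar\pi$, $c_E(\pi)$ & Barycenter of a plan, and its dual norm\\
$J\gamma$, $\ell(\gamma)$ & Length measure and length of a curve
\end{tabular}
\end{center}

\part{{\large Duality for a general function norm}}

\section{Notation and preliminary results}

We write $\N=\{1,2,\dots\}$ and use the conventions $0\cdot\infty=0$, $1/0=\infty$, $\inf\emptyset=\infty$, $\sup\emptyset=0$. For a Polish space $Y$, $\cM_+(Y)$ is the Polish space of finite Borel measures with the topology of duality with $\rmC_b(Y)$, and $\cP(Y)$ is the subset of probability measures. Throughout, $X$ is Polish, $\mm$ is a nonzero $\sigma$-finite Borel measure on $X$, and $\mm_0\in\cP(X)$ has the same negligible sets as $\mm$.

\subsection{Kernels and Souslin sets}

To treat measures and curves at the same time, we use indexed families. A \emph{kernel} is a family $(\mu_y)_{y\in Y}$ of Borel measures on $X$, possibly infinite, such that $Y$ is Polish and $y\mapsto\mu_y(B)$ is Borel for every Borel set $B\subset X$. Then
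\[
\Phi_f(y):=\int_Xf\,\d\mu_y
\]
is a Borel function of $y$ for every $f$ in the set $\cL_+(X)$ of Borel functions $X\to[0,\infty]$. The setting of \cite{ADS} is $Y=\cM_+(X)$, $\mu_y=y$.

A subset of a Polish space is \emph{Souslin} if it is empty or a continuous image of $\N^\N$. Borel sets are Souslin, finite intersections and Borel images of Souslin sets are Souslin, and Souslin sets are universally measurable \cite[Section~14.A and 21.10]{Kechris}.

\begin{lemma}\label{lem:param}
Let $\Gamma\subset Y$ be a nonempty Souslin set and let $F_i:Y\to[0,\infty]$, $i\in\N$, be Borel. There is a continuous surjection $\psi:\N^\N\to\Gamma$ such that all the functions $F_i\circ\psi$ are continuous.
\end{lemma}
\begin{proof}
The image of $\Gamma$ under $y\mapsto(y,(F_i(y))_i)$ is Souslin in $Y\times[0,\infty]^\N$. Take a continuous map from $\N^\N$ onto it, and let $\psi$ be its first component.
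\end{proof}

\subsection{Function norms}

\begin{definition}[Function norm]
A function norm is a map $\|\cdot\|_E:\cL_+(X)\to[0,\infty]$ such that:
\begin{itemize}
\item[(i)] $\|f+g\|_E\le\|f\|_E+\|g\|_E$, and $\|tf\|_E=t\|f\|_E$ for $t\in(0,\infty)$;
\item[(ii)] $\|f\|_E\le\|g\|_E$ if $f\le g$ $\mm$-a.e., and $\|f\|_E=0$ if and only if $f=0$ $\mm$-a.e.;
\item[(iii)] there is a Borel function $w:X\to(0,\infty)$ with $\|w\|_E\le1$.
\end{itemize}
\end{definition}

We fix a function norm and a weight $w$ as in (iii). The $L^p(\mm)$ norms, $1\le p\le\infty$, are examples. A function of finite norm is finite $\mm$-a.e., since $t\chi_{\{f=\infty\}}\le f$ for all $t>0$.

\subsection{Two convexity lemmas}

We say that $(\tilde f_n)$ is a sequence of \emph{forward convex combinations} of $(f_n)$ if each $\tilde f_n$ is a finite convex combination of the $f_i$ with $i\ge n$. This relation is transitive. The next two lemmas are standard.

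\begin{lemma}\label{lem:mazur}
A uniformly bounded sequence of Borel maps $X\to\R^k$ has a sequence of forward convex combinations which converges $\mm$-a.e.
\end{lemma}
\begin{proof}
A subsequence converges weakly in $L^2(\mm_0;\R^k)$. Mazur's lemma gives forward convex combinations whose distances from the limit are summable, and these converge a.e.
\end{proof}

\begin{lemma}\label{lem:HB}
Let $Q$ be a nonempty compact metric space and let $V\subset\rmC(Q)$ be a nonempty convex set with $\min_Qv\le1$ for all $v\in V$. There is $\sigma\in\cP(Q)$ with $\int v\,\d\sigma\le1$ for all $v\in V$.
\end{lemma}
\begin{proof}
The set $V$ does not meet the open convex set $O=\{v:\min_Qv>1\}$. By the Hahn--Banach and Riesz theorems there is a nonzero signed measure $\sigma$ with $\sup_V\int v\,\d\sigma\le\inf_O\int v\,\d\sigma$. The infimum is finite and $O$ is stable under addition of nonnegative functions, so $\sigma\ge0$. Once $\sigma$ is normalized, the infimum equals $1$.
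\end{proof}

\section{The modulus $\Mod_E$ and its relaxations}

In this section and in the next two we fix a kernel $(\mu_y)_{y\in Y}$. For $\Gamma\subset Y$ we set
\[
\Mod_E(\Gamma):=\inf\big\{\|f\|_E:\ f\in\cL_+(X),\ \Phi_f\ge1\text{ on }\Gamma\big\}.
\]

\begin{definition}[Iterated approximation moduli]
Let $\cA^0:=\{\Phi_f:\|f\|_E\le1\}$. For an ordinal $0<\alpha\le\omega_1$, let $\cA^\alpha$ consist of the pointwise lower limits $\liminf_nL_n$ of sequences in $\bigcup_{\beta<\alpha}\cA^\beta$. We write $\cA:=\cA^{\omega_1}$ and, for $\Gamma\subset Y$,
\[
\AM^\alpha_E(\Gamma):=\inf\big\{c\in(0,\infty):\ cL\ge1\text{ on $\Gamma$ for some }L\in\cA^\alpha\big\}.
\]
\end{definition}

The classes $\cA^\alpha$ increase with $\alpha$, and $\AM^0_E=\Mod_E$. Passing to subsequences, one sees that $\AM_E^1(\Gamma)$ is the infimum of $\liminf_n\|f_n\|_E$ over the sequences with $\liminf_n\Phi_{f_n}\ge1$ on $\Gamma$, which is Martio's definition. In particular
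\begin{equation}\label{eq:AM1}
\AM^1_E\Big(\bigcup_n\Gamma_n\Big)\le\sup_n\Mod_E(\Gamma_n)\qquad\text{if }\Gamma_1\subset\Gamma_2\subset\cdots.
\end{equation}
Since a countable set of countable ordinals has a countable upper bound, $\cA$ is the union of the $\cA^\alpha$ with $\alpha<\omega_1$. Thus \emph{$\cA$ is the smallest class of functions $Y\to[0,\infty]$ which contains $\cA^0$ and is closed under lower limits of sequences}. Its elements are Borel.

\begin{proposition}\label{prop:A}
The following properties hold:
\begin{itemize}
\item[(i)] $a\cA+b\cA\subset(a+b)\cA$ for $a,b\in(0,\infty)$, so that $\cA$ is convex;
\item[(ii)] if $L\in\cA$ and $u\in\cL_+(X)$ vanishes $\mm$-a.e., then $L+\Phi_u\in\cA$;
\item[(iii)] $\AM_E^{\omega_1}(\Gamma)=\AM_E^{\omega_1}(\Gamma\cap\{\Phi_w<\infty\})$ for all $\Gamma\subset Y$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For fixed $L'\in\cA^0$, the class of all $L$ with $aL+bL'\in(a+b)\cA$ contains $\cA^0$ and is closed under lower limits, so it contains $\cA$. Now fix $L\in\cA$ and repeat the argument in the variable $L'$.

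(ii) The class of all $L$ with $L+\Phi_u\in\cA$ contains $\cA^0$ and is closed under lower limits.

(iii) If $L\in\cA$ and $cL\ge1$ on $\Gamma\cap\{\Phi_w<\infty\}$, then for every $\eps>0$ the function $cL+\eps\Phi_w\in(c+\eps)\cA$ is at least $1$ on $\Gamma$.
\end{proof}

\section{Plans and $E$-content}

A \emph{plan} is an element $\pi\in\cP(Y)$. Its \emph{barycenter} is the measure $\bar\pi:=\int\mu_y\,\d\pi(y)$, so that $\int_Xf\,\d\bar\pi=\int\Phi_f\,\d\pi$ for $f\in\cL_+(X)$.

\begin{definition}[$E$-content]
For a plan $\pi$ and a universally measurable set $\Gamma\subset Y$ we put
\[
c_E(\pi):=\sup_{\|f\|_E\le1}\int_Xf\,\d\bar\pi,\qquad
C_E(\Gamma):=\sup\Big\{\frac1{c_E(\pi)}:\ \pi\in\cP(Y),\ \pi(\Gamma)=1\Big\}.
\]
\end{definition}

If $c_E(\pi)<\infty$, testing with $w$ and with functions vanishing a.e.\ shows that $\bar\pi$ is $\sigma$-finite and $\bar\pi=g\mm$. Then $c_E(\pi)$ is the associate norm of $g$, which is $\|g\|_{L^q(\mm)}$ when $E=L^p$. By restricting and normalizing plans, one sees that $C_E(\Gamma)$ is also the supremum of $\pi(\Gamma)/c_E(\pi)$ over all plans with $\pi(\Gamma)>0$.

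By Fatou's lemma, the inequality
\begin{equation}\label{eq:fatou}
\int L\,\d\pi\le c_E(\pi)
\end{equation}
extends from $L\in\cA^0$ to all $L\in\cA$. If $cL\ge1$ on $\Gamma$ and $\pi(\Gamma)=1$, it gives $1\le c\,c_E(\pi)$. Hence, on universally measurable sets,
\begin{equation}\label{eq:easy}
C_E\le\AM_E^{\omega_1}\le\AM_E^\alpha\le\Mod_E .
\end{equation}

\section{Equality of $C_E$ and $\AM_E^{\omega_1}$}

\begin{theorem}[Duality]\label{thm:main}
For every function norm, every kernel $(\mu_y)_{y\in Y}$ and every Souslin set $\Gamma\subset Y$,
\[
C_E(\Gamma)=\AM_E^{\omega_1}(\Gamma).
\]
\end{theorem}
\begin{proof}
Let $0<c<\AM_E^{\omega_1}(\Gamma)$. By \eqref{eq:easy}, it suffices to find a plan concentrated on $\Gamma$ with $c_E(\pi)\le1/c$. By Proposition~\ref{prop:A}(iii) we may assume that
\begin{equation}\label{eq:finite}
\Phi_w<\infty\quad\text{on }\Gamma.
\end{equation}
For $j,n\in\N$ consider the convex set
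\[
D(j,n):=\Big\{u:X\to[0,j]\text{ Borel}:\ \int_Xu\,\d\mm_0\le\frac1n\Big\}.
\]
Given $k\ge0$ and $n_1,\dots,n_k\in\N$, we say that $A\subset\Gamma$ is \emph{$(n_1,\dots,n_k)$-small} if there are $L\in c\cA$ and $u_j\in D(j,n_j)$, $1\le j\le k$, with
\[
L+\sum_{j=1}^k\Phi_{wu_j}\ge1\quad\text{on }A.
\]
By the choice of $c$, the set $\Gamma$ is not small for the empty sequence.

\smallskip\noindent
{\bf Step 1.} \emph{If $A_n\uparrow A\subset\Gamma$ and $A_n$ is $(n_1,\dots,n_k,n)$-small for every $n$, then $A$ is $(n_1,\dots,n_k)$-small.}

Choose $L^n\in c\cA$, $u^n_j\in D(j,n_j)$ for $j\le k$, and $u^n_{k+1}\in D(k+1,n)$ such that
\begin{equation}\label{eq:small}
L^n+\sum_{j=1}^{k+1}\Phi_{wu^n_j}\ge1\quad\text{on }A_n.
\end{equation}
All these conditions are preserved when the tuples $(L^n,u_1^n,\dots,u_{k+1}^n)$ are replaced by forward convex combinations, because $c\cA$ is convex, the sets $A_n$ increase and the sets $D(k+1,n)$ decrease. By Lemma~\ref{lem:mazur} we may therefore assume that $(u^n_j)_n$ converges $\mm$-a.e.\ for each $j$. Define, at every point,
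\[
L:=\liminf_nL^n\in c\cA,\qquad u_j:=\limsup_nu_j^n .
\]
By dominated convergence, $u_j\in D(j,n_j)$ for $j\le k$, and $u_{k+1}=0$ $\mm$-a.e. If $y\in A$, the functions $wu^n_j$ are bounded by $jw$, which is $\mu_y$-integrable by \eqref{eq:finite}. Fatou's lemma then gives $\limsup_n\Phi_{wu_j^n}(y)\le\Phi_{wu_j}(y)$. Since $y\in A_n$ for large $n$, \eqref{eq:small} yields
\[
\big(L+\Phi_{wu_{k+1}}\big)+\sum_{j=1}^k\Phi_{wu_j}\ge1\quad\text{on }A.
\]
The term in parentheses belongs to $c\cA$ by Proposition~\ref{prop:A}(ii), and the claim follows.

\smallskip\noindent
{\bf Step 2.} (Construction of a compact set.) Let $\mathscr R$ be a countable algebra generating the Borel sets of $X$. By Lemma~\ref{lem:param} there is a continuous surjection $\psi:\N^\N\to\Gamma$ such that $\Phi_{w\chi_B}\circ\psi$ is continuous for all $B\in\mathscr R$. In view of \eqref{eq:finite},
\[
v_\phi:=\Phi_{w\phi}\circ\psi
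\]
is real-valued and continuous on $\N^\N$ for each nonnegative $\mathscr R$-simple function $\phi$.

We choose integers $n_1,n_2,\dots$ recursively so that, with $Q_0:=\N^\N$ and
\[
Q_k:=\{s\in\N^\N:\ s_j\le n_j\text{ for }j\le k\},
\]
the following holds for every $k\ge0$:
\begin{equation}\label{eq:large}
\psi(Q_k)\text{ is not $(n_1,\dots,n_k)$-small.}
\end{equation}
This is true for $k=0$. If it is true for $k$, the sets $A_n=\psi(Q_k\cap\{s_{k+1}\le n\})$ increase to $\psi(Q_k)$. By Step 1, some $A_n$ is not $(n_1,\dots,n_k,n)$-small, and we take $n_{k+1}:=n$.

The set $Q:=\bigcap_kQ_k$ is compact and nonempty, and every open set containing $Q$ contains $Q_k$ for large $k$. Indeed, by a diagonal argument, any sequence of points $s^k\in Q_k$ has a subsequence converging to a point of $Q$.

\smallskip\noindent
{\bf Step 3.} (Construction of the plan.) Let $\mathcal S$ be the set of nonnegative $\mathscr R$-simple functions $\phi$ such that
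\begin{equation}\label{eq:S}
w\phi\le f+w\sum_{j=1}^ku_j\quad\text{everywhere on }X
\end{equation}
for some $k$, some $f$ with $\|f\|_E\le c$ and some $u_j\in D(j,n_j)$. As $k$ can be increased by adding zero terms, $\mathcal S$ is convex, and it contains $0$.

We claim that $\min_Qv_\phi\le1$ for all $\phi\in\mathcal S$. Otherwise the open set $\{v_\phi>1\}$ contains $Q_k$ for some $k$, which we can take so large that \eqref{eq:S} holds. Then $\Phi_f+\sum_{j\le k}\Phi_{wu_j}>1$ on $\psi(Q_k)$ and $\Phi_f\in c\cA$, contrary to \eqref{eq:large}.

Lemma~\ref{lem:HB} now provides $\sigma\in\cP(Q)$ with $\int v_\phi\,\d\sigma\le1$ for all $\phi\in\mathcal S$. The plan $\pi:=\psi_\sharp\sigma$ is concentrated on the compact set $\psi(Q)\subset\Gamma$. The measure $\nu:=w\bar\pi$ is finite, because $\Phi_w\circ\psi$ is bounded on $Q$, and
\begin{equation}\label{eq:nu}
\int_X\phi\,\d\nu\le1\qquad\text{for all }\phi\in\mathcal S.
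\end{equation}

\smallskip\noindent
{\bf Step 4.} (Estimate of the barycenter.) Let $\|f\|_E\le c$, let $j\in\N$ and put $h:=\min\{f/w,j\}$. Since $\mm_0+\nu$ is finite, there are $\mathscr R$-simple functions $\phi_i:X\to[0,j]$ converging to $h$ in $L^1(\mm_0+\nu)$. For large $i$ we have $|\phi_i-h|\in D(j,n_j)$, and
\[
w\phi_i\le f+w|\phi_i-h|\quad\text{everywhere on }X,
\]
so that $\phi_i\in\mathcal S$. Passing to the limit in \eqref{eq:nu} we obtain
\[
\int_X\min\{f,jw\}\,\d\bar\pi=\int_Xh\,\d\nu\le1 .
\]
Letting $j\to\infty$ gives $\int_Xf\,\d\bar\pi\le1$. Thus $c_E(\pi)\le1/c$.
\end{proof}

\section{The norms for which $C_E=\Mod_E$}

We consider two properties of a function norm. The first is the Fatou property, and the second is a condition of Koml\'os type.
\begin{itemize}
\item[(F)] If $f_n\uparrow f$ pointwise in $\cL_+(X)$, then $\|f_n\|_E\uparrow\|f\|_E$.
\item[(K)] Every sequence in $\cL_+(X)$ with $\sup_n\|f_n\|_E<\infty$ has a sequence of forward convex combinations with $\|\sup_n\tilde f_n\|_E<\infty$.
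\end{itemize}
As usual, (F) implies $\|\liminf_nf_n\|_E\le\liminf_n\|f_n\|_E$.

\begin{theorem}[Characterization]\label{thm:char}
For a function norm the following are equivalent:
\begin{itemize}
\item[(a)] for every kernel, $\Mod_E=C_E$ on Souslin sets;
\item[(b)] for every kernel, $\Mod_E=\AM^1_E$ on Borel sets;
\item[(c)] for every kernel, $\Mod_E$ is continuous along nondecreasing sequences of Borel sets;
\item[(d)] {\rm (F)} and {\rm (K)} hold.
\end{itemize}
If {\rm (K)} fails, there are a kernel and a Borel set $\Gamma$ with $C_E(\Gamma)=0$ and $\Mod_E(\Gamma)=\infty$. When $\|1\|_E<\infty$, all of this remains true if one considers only subsets of $\cM_+(X)$.
\end{theorem}
\begin{proof}
For each fixed kernel, (a) implies (b) by \eqref{eq:easy}, and (b) implies (c) by \eqref{eq:AM1}.

\smallskip\noindent
{\bf Step 1.} (d) \emph{implies} (a). Let $\mathcal D$ be the class of functions $L:Y\to[0,\infty]$ such that, for every $\delta>0$, there is $f$ with $\|f\|_E\le1+\delta$ and $L\le\Phi_f$ on $Y$. It contains $\cA^0$. We show that it is closed under lower limits. It follows that $\cA\subset\mathcal D$, hence $\Mod_E=\AM_E^{\omega_1}$ on all sets, and Theorem~\ref{thm:main} gives (a).

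Let $L=\liminf_nL_n$, with $L_n\le\Phi_{f_n}$ and $\|f_n\|_E\le1+\delta$. By (K) there are forward convex combinations $\tilde f_n$ and a function $h\ge w$ of finite norm with $\tilde f_n\le h$ everywhere. Applying Lemma~\ref{lem:mazur} to $\tilde f_n/h$, defined as $0$ on the negligible set $\{h=\infty\}$, we may assume that $\tilde f_n$ converges $\mm$-a.e. By (F), the function $f:=\limsup_n\tilde f_n$ has norm at most $1+\delta$. On the set $\{\Phi_h<\infty\}$, Fatou's lemma gives
\[
L\le\liminf_n\Phi_{f_n}\le\liminf_n\Phi_{\tilde f_n}\le\Phi_f .
\]
Therefore $L\le\Phi_{f+\eps h}$ on all of $Y$, for every $\eps>0$. Since $\delta$ and $\eps$ are arbitrary, $L\in\mathcal D$.

\smallskip\noindent
{\bf Step 2.} (c) \emph{implies} (F). Take $Y=X\times(0,\infty)$ and $\mu_{(x,t)}=t^{-1}\delta_x$, and put $\Gamma_f:=\{(x,t):t<f(x)\}$. We have $\Phi_g\ge1$ on $\Gamma_f$ exactly when $g\ge f$, so $\Mod_E(\Gamma_f)=\|f\|_E$. If $f_n\uparrow f$, then $\Gamma_{f_n}\uparrow\Gamma_f$, and (F) follows.

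\smallskip\noindent
{\bf Step 3.} (c) \emph{implies} (K). Suppose that (K) fails for a sequence with $\|f_n\|_E\le1$. Let $Y$ be the positive cone of the separable Banach space $L^1(\mm)$, and let $\mu_y:=(y/w)\mm$. This is a kernel, since $y\mapsto\mu_y(B)$ is lower semicontinuous. Consider the Borel set
\[
\Gamma:=\{y\in Y:\ \Phi_{f_n}(y)\to\infty\}.
\]
Clearly $\AM^1_E(\Gamma)=0$, hence $C_E(\Gamma)=0$. Moreover $\Gamma$ is the increasing union of the Borel sets $\Gamma\cap\{\inf_{n\ge k}\Phi_{f_n}\ge1\}$, whose moduli are at most $1$. We prove that $\Mod_E(\Gamma)=\infty$, which contradicts (c).

Given $f$ with $\|f\|_E<\infty$, we have to find $y\in\Gamma$ with $\Phi_f(y)<1$. As $\mu_y\ll\mm$, we may assume that $f$ and all the $f_n$ are finite everywhere. Put $h:=f+w$, $F_n:=f_n/h$ and
\[
d_k:=\inf\big\{\|F\|_{L^\infty(\mm)}:\ F\text{ is a finite convex combination of the $F_n$, $n\ge k$}\big\}.
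\]
The sequence $d_k\in[0,\infty]$ is nondecreasing. If it stayed below a constant $M$, then $(f_n)$ would have forward convex combinations bounded a.e.\ by $Mh$. So $d_k\to\infty$, and we can choose $k_1<k_2<\cdots$ with $d_{k_j}>4^j$.

Let $I_j:=\{n:k_j\le n<k_{j+1}\}$. There is a probability density $g_j$ with respect to $\mm$ such that
\[
\int_XF_ng_j\,\d\mm>4^j\qquad\text{for all }n\in I_j .
\]
If not, apply Lemma~\ref{lem:HB} on the finite set $I_j$ to the functions $n\mapsto4^{-j}\int F_ng\,\d\mm$, where $g$ ranges over the probability densities for which these integrals are finite. We get a convex combination $F$ of the $F_n$, $n\in I_j$, with $\int Fg\,\d\mm\le4^j$ for all such $g$. These densities include the normalized characteristic functions of the sets of finite positive measure on which the $F_n$, $n\in I_j$, are bounded. Hence $F\le4^j$ a.e., contrary to $d_{k_j}>4^j$.

Now let $g:=\sum_j2^{-j-1}g_j$ and $y:=gw/h\in Y$. For $n\in I_j$ we have $\Phi_{f_n}(y)=\int F_ng\,\d\mm\ge2^{j-1}$, so $y\in\Gamma$. On the other hand $\Phi_f(y)\le\int g\,\d\mm=1/2$.

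\smallskip
Finally, if $\|1\|_E<\infty$ we can take $w$ constant. In Steps 2 and 3 the map $y\mapsto\mu_y$ is then a continuous injection into $\cM_+(X)$. It sends Borel sets to Borel sets \cite[15.1]{Kechris} and preserves $\Mod_E$ and $\AM_E^1$, which proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:examples}
The identity $\Mod_E=C_E$ holds for all kernels and all Souslin sets in the following cases:
\begin{itemize}
\item[(i)] $E=L^p(\mm)$ with $1<p\le\infty$, or $E$ is a reflexive space whose norm satisfies {\rm (F)};
\item[(ii)] $E$ is the Orlicz space $L^\Psi(0,1)$ of a finite superlinear Young function, and the conjugate function satisfies $\limsup_{t\to\infty}\Psi^*(2t)/\Psi^*(t)<\infty$;
\item[(iii)] $E$ is the Lorentz space $L^{p,r}(0,1)$ with $1<p<\infty$ and $1<r<\infty$.
\end{itemize}
It fails, already for the negligible Borel families of finite measures, for $L^1(0,1)$, for all other finite superlinear Young functions, and for $L^{p,1}(0,1)$ and $L^{p,\infty}(0,1)$, $1<p<\infty$.
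\end{corollary}
\begin{proof}
The usual norms of all these spaces satisfy (F), so only (K) is in question. It is obvious for $L^\infty$. In a reflexive space, a bounded sequence has forward convex combinations with $\|\,|\tilde f_n-f|\,\|_E\le2^{-n}$ for some $f\in E$. They are bounded a.e.\ by $|f|+\sum_n|\tilde f_n-f|$, which has finite norm by (F). This proves (i) and (iii). For Orlicz spaces over an atomless probability space, the equivalence of (K) with the condition in (ii) is a theorem of Delbaen and Owari \cite[Section~3]{DO}.

In $L^{p,1}$, with $L^{1,1}=L^1$ included, take the bounded sequence $f_n=2^{n/p}\chi_{(2^{-n},2^{1-n})}$ and let $g(t)=t^{1/p-1}$. Any forward convex combinations $\tilde f_n$ tend to $0$ pointwise and satisfy $\int\tilde f_ng=p(2^{1/p}-1)$. Since $\int hg<\infty$ for all nonnegative $h\in L^{p,1}$, dominated convergence rules out (K).

For $L^{p,\infty}$, enumerate as $(I_{k,1},\dots,I_{k,l_k})$, $k\in\N$, all the finite sequences of pairwise disjoint finite subsets of $\N$. Choose $a_k>0$ with $a_{k+1}\le a_k/2$ and $\sum_kl_ka_k\le1$, and pairwise disjoint intervals $B_{k,i}\subset(0,1)$ of length $a_k$, $i\le l_k$. Put
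\[
f_n:=\sum_{(k,i):\ n\in I_{k,i}}a_k^{-1/p}\chi_{B_{k,i}} .
\]
Each $k$ occurs at most once in the sum, so $\Leb1(\{f_n>t\})\le\sum_{a_k<t^{-p}}a_k\le2t^{-p}$, and $(f_n)$ is bounded in $L^{p,\infty}$. Given forward convex combinations $\tilde f_n$ and $l\in\N$, we can find $l$ of them with pairwise disjoint sets of indices. These sets are $I_{k,1},\dots,I_{k,l}$ for some $k$, and then $\sup_n\tilde f_n\ge a_k^{-1/p}$ on a set of measure $la_k$. As $l$ is arbitrary, $\sup_n\tilde f_n\notin L^{p,\infty}$.
\end{proof}

\begin{remark}[On the assumptions]
Let $X=[0,1]$ and $E=L^p$, $1<p\le\infty$.

(i) The $\sigma$-finiteness of $\mm$ cannot simply be dropped. Let $\mm$ be $0$ on meager Borel sets and $\infty$ on the others. The family of all Dirac masses has positive modulus, but it has zero content, because every probability measure is concentrated on a meager set.

(ii) Souslin sets cannot be replaced by universally measurable ones. Let $\mm=\Leb1$. By \cite{Grzegorek} there are a set $A\subset[0,1]$ of positive outer measure and an injection $t:A\to[1,2]$ whose image is negligible for all finite atomless measures. The family $\{t(x)\delta_x:x\in A\}$ has positive modulus. It is negligible for all atomless plans, so it is universally measurable and has zero content.

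(iii) The supremum defining the content need not be attained. For $\mm=\Leb1$ the family $\{t\mm:1<t\le2\}$ has content $1$, while $c_E(\pi)>1$ for every plan concentrated on it. Thus the existence of optimal plans stated in \cite[Corollary~5.2]{ADS} requires a further assumption, such as closedness of the family.
\end{remark}

\part{{\large The endpoint exponents and families of curves}}

\section{The exponent $p=\infty$}\label{sec:infty}

For $E=L^\infty$ we have $c_E(\pi)=\bar\pi(X)$ if $\bar\pi\ll\mm$, and $c_E(\pi)=\infty$ otherwise. The modulus is not a Choquet capacity: on $[0,1]$ with Lebesgue measure, the compact families $\{\delta_x:x\le1/n\}$ have modulus $1$ and their intersection has modulus $0$. Nevertheless, Part I gives the following result.

\begin{theorem}[Duality for the $\infty$-modulus]\label{thm:infty}
For every kernel and every Souslin set $\Gamma\subset Y$,
\begin{equation}\label{eq:infty}
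\Mod_{L^\infty}(\Gamma)=\sup\Big\{\frac1{\bar\pi(X)}:\ \pi\in\cP(Y),\ \pi(\Gamma)=1,\ \bar\pi\ll\mm\Big\}.
\end{equation}
If the measures $\mu_y$, $y\in\Gamma$, are finite, exactly one of the following holds:
\begin{itemize}
\item[(i)] there is an $\mm$-negligible Borel set $Z$ with $\mu_y(Z)>0$ for all $y\in\Gamma$;
\item[(ii)] there is a plan concentrated on $\Gamma$ with $\bar\pi=g\mm$, $g\in L^1(\mm)$.
\end{itemize}
\end{theorem}
\begin{proof}
Formula \eqref{eq:infty} is contained in Corollary~\ref{cor:examples}(i). If (i) holds, then $\bar\pi(Z)>0$ for every plan on $\Gamma$, so (ii) fails. If (ii) fails, then $\Mod_{L^\infty}(\Gamma)=0$, and there are $f_n$ with $\Phi_{f_n}\ge1$ on $\Gamma$ such that $Z:=\bigcup_n\{f_n>1/n\}$ is negligible. A point $y\in\Gamma$ with $\mu_y(Z)=0$ would satisfy $\mu_y(X)\ge n$ for all $n$, so (i) holds.
\end{proof}

For example, take $\mu_y=\sum_n2^{-n}\delta_{y_n}$ on $Y=X^\N$. A Souslin subset of $X^\N$ either carries a probability measure with all marginals absolutely continuous, or is covered by the cylinders $\{y_n\in Z\}$ over one negligible set $Z$. For finite products this follows from Kellerer's duality \cite{Kellerer}.

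The next corollary is a decomposition of Rainwater type in which the measures of the family are used whole, without being restricted to subsets.

\begin{corollary}\label{cor:decomp}
Let $\Gamma$ be a Souslin set such that $\mu_y$ is finite for all $y\in\Gamma$. There are a finite measure $\pi$ concentrated on $\Gamma$, a Borel function $g\in L^1(\mm)$ and an $\mm$-negligible Borel set $Z$ such that $\int\mu_y\,\d\pi(y)=g\mm$, and $\mu_y$ is concentrated on $\{g>0\}$ whenever $y\in\Gamma$ and $\mu_y(Z)=0$.
\end{corollary}
\begin{proof}
Among the finite measures on $\Gamma$, possibly zero, whose barycenter has an integrable density $g\ge0$, choose one which maximizes $\mm_0(\{g>0\})$. It is obtained by summing a maximizing sequence with small positive weights. By maximality, the Souslin set $\{y\in\Gamma:\mu_y(\{g=0\})>0\}$ does not satisfy (ii) of Theorem~\ref{thm:infty}. Hence it satisfies (i).
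\end{proof}

Let now $(X,\sfd)$ be complete and separable. For $\gamma\in\AC([0,1];X)$ let $J\gamma$ be the image under $\gamma$ of $|\dot\gamma_t|\,\d t$, so that $J\gamma(X)=\ell(\gamma)$. The set $\AC([0,1];X)$ is Borel in $Y=\rmC([0,1];X)$, and $J$ is a Borel map into $\cM_+(X)$ \cite[Section~6]{ADS}. Extended by zero, $J$ is therefore a kernel, with $\Phi_f(\gamma)=\int_\gamma f$. The same is true of the length measures of curve fragments, when fragments are identified with their graphs in the Polish space of compact subsets of $\R\times X$. Thus Theorem~\ref{thm:infty} covers both cases mentioned in \cite{BES}. For curves it can be restated as follows.

\begin{corollary}[Essential length]\label{cor:length}
For every Souslin set $\Gamma\subset\AC([0,1];X)$,
\[
\sup_{\mm(Z)=0}\ \inf\big\{\ell(\gamma):\gamma\in\Gamma,\ J\gamma(Z)=0\big\}
=\inf\Big\{\int\ell\,\d\pi:\ \pi(\Gamma)=1,\ \bar\pi\ll\mm\Big\}
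=\frac1{\Mod_{L^\infty}(\Gamma)} .
\]
\end{corollary}
\begin{proof}
The second equality is \eqref{eq:infty}. If $\bar\pi\ll\mm$ and $\mm(Z)=0$, then $J\gamma(Z)=0$ for $\pi$-a.e.\ $\gamma$, which gives $\le$ in the first one. If the left-hand side is less than $t$, then (i) of Theorem~\ref{thm:infty} fails for $\Gamma\cap\{\ell\le t\}$. So this set carries a plan with $\bar\pi\ll\mm$, which gives $\ge$.
\end{proof}

\begin{remark}[Pencils of curves]
When $\Gamma$ consists of the curves joining two points, the outer terms above are the essential distance studied in \cite{AHPS}, and the middle term represents it as a least mean length. Further, by \cite{DJS}, a complete doubling space supports an $\infty$-Poincar\'e inequality if and only if, for some $\Lambda$ and all $x\ne x'$, the curves from $x$ to $x'$ of length at most $\Lambda\sfd(x,x')$ have positive $\infty$-modulus. By Theorem~\ref{thm:infty}, this happens exactly when each of these families carries a probability measure with absolutely continuous barycenter.
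\end{remark}

\section{The exponent $p=1$}\label{sec:one}

Theorem~\ref{thm:main} identifies the content defined by plans with bounded barycenter with $\AM^{\omega_1}_{L^1}$. We show that no countable level of the iteration has the same negligible Borel families. In this section $X=\R^2$, $\mm=\Leb2$, $E=L^1$, and the kernel is $J$.

\begin{theorem}[Optimality of $\omega_1$]\label{thm:one}
For every countable ordinal $\alpha$ there is a Borel set $\Gamma\subset\rmC([0,1];\R^2)$ of injective, uniformly Lipschitz curves such that
\[
C_{L^1}(\Gamma)=0\qquad\text{and}\qquad\AM^\alpha_{L^1}(\Gamma)\ge\tfrac19 .
\]
\end{theorem}
\begin{proof}
We construct a Cantor set of plans with uniformly bounded barycenters, and then select at most one curve from each of them by diagonalizing against $\cA^\alpha$.

\smallskip\noindent
{\bf Step 1.} (The curves.) Let $T=\{0,1\}^\N$ with the uniform product probability $\lambda$, and let $\Omega=T\times[0,1]$ with $\mathbb P=\lambda\otimes\Leb1$. For $j\in\N$ and a continuous map $s:T\to\{0,1\}^j$, define on $T\times T$
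\[
\phi_{j,s}(z,\xi):=\begin{cases}2^j&\text{if }(\xi_1,\dots,\xi_j)=s(z),\\0&\text{otherwise.}\end{cases}
\]
There are countably many such functions, and we enumerate them as $(\phi_n)$. They are locally constant, they separate the points of $T\times T$, and $\int\phi_n(z,\xi)\,\d\lambda(\xi)=1$ for all $z$. Put $a_n:=\kappa2^{-n}/\max\phi_n$, with $\kappa$ chosen so that $\sum_na_n=1$, and divide $[0,1)$ into consecutive intervals $I_n$ of length $a_n$.

Fix $z\in T$ and $\omega=(\xi,h)\in\Omega$. Let $x:[0,1]\to[0,1]$ be the continuous function which, during the time interval $[1-2^{1-n},1-2^{-n}]$, goes from the left to the right end of $I_n$ by crossing it back and forth $2\phi_n(z,\xi)+1$ times at constant speed. This speed is positive and at most $3\kappa$. The curve
\[
\Theta(z,\omega)(t):=\Big(x(t),\ h+\int_0^t|x'(r)|\,\d r\Big)
\]
is injective, has speed $\sqrt2|x'|$, and lies in $[0,1]\times[0,H]$, where $H:=1+3\kappa$. The functions $f_n:=(Ha_n)^{-1}\chi_{I_n\times[0,H]}$ have norm $1$ and
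\begin{equation}\label{eq:fn}
\Phi_{f_n}(\Theta(z,\omega))=\frac{\sqrt2}H\big(2\phi_n(z,\xi)+1\big).
\end{equation}
The map $\Theta$ is continuous, because the $\phi_n$ are locally constant and the curves are uniformly Lipschitz. It is injective, because the initial point determines $h$ and \eqref{eq:fn} determines $(z,\xi)$. Hence $\Theta$ is a homeomorphism of the compact space $T\times\Omega$ onto its image.

Given $f\in\cL_+(\R^2)$, let $F(x):=\int_\R f(x,r)\,\d r$. Integration in $h$ gives
\[
\int_0^1\Phi_f(\Theta(z,(\xi,h)))\,\d h\le\sqrt2\int_0^1F(x(t))|x'(t)|\,\d t=\sqrt2\sum_n\big(2\phi_n(z,\xi)+1\big)\int_{I_n}F .
\]
Integrating also in $\xi$, we see that the plan $\Theta(z,\cdot)_\sharp\mathbb P$ has $c_E\le3\sqrt2$. By \eqref{eq:fatou},
\begin{equation}\label{eq:mean}
\int_\Omega L(\Theta(z,\omega))\,\d\mathbb P(\omega)\le3\sqrt2\qquad\text{for all }z\in T,\ L\in\cA.
\end{equation}

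\smallskip\noindent
{\bf Step 2.} \emph{For every countable $\alpha$ there is a countable ordinal $\beta(\alpha)$ such that each $L\in\cA^\alpha$ has a majorant $\hat L\in2\cA$ for which all the sets $\{\hat L\circ\Theta>t\}$, $t\in\R$, belong to the Borel class $\boldsymbol\Sigma^0_{\beta(\alpha)}$.}

If $L=\Phi_f$ with $\|f\|_{L^1}\le1$, take a lower semicontinuous $\hat f\ge f$ with $\|\hat f\|_{L^1}\le2$, and let $\hat L=\Phi_{\hat f}$. The position and the speed of $\Theta(z,\omega)$ on each of the time intervals above depend continuously on $(z,\omega)$. By Fatou's lemma $\hat L\circ\Theta$ is lower semicontinuous, so we can take $\beta(0)=1$. If $\alpha>0$ and $L=\liminf_nL_n$ with $L_n$ in earlier classes, put $\hat L:=\liminf_n\hat L_n$. Then
\[
\{\hat L>t\}=\bigcup_{r\in\mathbb Q,\ r>t}\ \bigcup_k\ \bigcap_{n\ge k}\{\hat L_n>r\},
\]
and we can take $\beta(\alpha)=\big(\sup_{\alpha'<\alpha}\beta(\alpha')\big)+2$.

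\smallskip\noindent
{\bf Step 3.} (The family and its modulus.) By \cite[22.3]{Kechris} there is a Borel set $U\subset T\times(T\times\Omega)$ whose sections $U_z$, $z\in T$, include all the $\boldsymbol\Sigma^0_{\beta(\alpha)}$ subsets of $T\times\Omega$. The sets
\[
P:=\{(z,\omega):\ (z,\omega)\notin U_z\},\qquad D:=\big\{z\in T:\ \mathbb P(\{\omega:(z,\omega)\in P\})>0\big\}
\]
are Borel. A Borel set whose nonempty sections have positive measure admits a Borel uniformization \cite[18.7]{Kechris}. Applying this to $P\cap(D\times\Omega)$, we find a Borel map $b:D\to\Omega$ with $(z,b(z))\in P$ for all $z\in D$. We define the Borel set
\[
\Gamma:=\{\Theta(z,b(z)):\ z\in D\}.
\]
Suppose that $L\in\cA^\alpha$ and $cL\ge1$ on $\Gamma$. Choose $z$ with $U_z=\{\hat L\circ\Theta>9\}$. For this $z$ we have $(z,\omega)\in P$ exactly when $\hat L(\Theta(z,\omega))\le9$. By \eqref{eq:mean} the mean of $\hat L(\Theta(z,\cdot))$ is at most $6\sqrt2<9$, so $z\in D$. The curve $\gamma=\Theta(z,b(z))$ then belongs to $\Gamma$ and satisfies $L(\gamma)\le\hat L(\gamma)\le9$. Hence $c\ge1/9$.

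\smallskip\noindent
{\bf Step 4.} (The content.) A plan $\pi$ concentrated on $\Gamma$ is the image of some $\sigma\in\cP(T)$, concentrated on $D$, under $z\mapsto\Theta(z,b(z))$. Write $b(z)=(\xi(z),h(z))$ and fix $j\in\N$. Borel subsets of $T$ can be approximated in $\sigma$-measure by clopen sets. So there is a continuous $s:T\to\{0,1\}^j$ which agrees with $(\xi_1(z),\dots,\xi_j(z))$ on a set of $\sigma$-measure at least $1/2$. For the index $n$ with $\phi_n=\phi_{j,s}$, formula \eqref{eq:fn} gives
\[
c_E(\pi)\ge\int\Phi_{f_n}\,\d\pi\ge\frac{2^j}H .
\]
Since $j$ is arbitrary, $c_E(\pi)=\infty$. Therefore $C_{L^1}(\Gamma)=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHPS} N.~Albin, J.~Hoppis, P.~Poggi-Corradini, N.~Shanmugalingam, \emph{Infinity modulus and the essential metric}, arXiv:1802.03132.

\bibitem{ADS} L.~Ambrosio, S.~Di Marino, G.~Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015), 1817--1853; arXiv:1311.1381.

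\bibitem{AILP} L.~Ambrosio, T.~Ikonen, D.~Lu\v ci\'c, E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{BES} D.~Bate, S.~Eriksson-Bique, E.~Soultanis, \emph{Fragment-wise differentiable structures}, arXiv:2402.11284.

\bibitem{Choquet} G.~Choquet, \emph{Theory of capacities}, Ann. Inst. Fourier 5 (1954), 131--295.

\bibitem{DE} G.~C.~David, S.~Eriksson-Bique, \emph{Infinitesimal splitting for spaces with thick curve families and Euclidean embeddings}, arXiv:2006.10668.

\bibitem{DO} F.~Delbaen, K.~Owari, \emph{Convex functions on dual Orlicz spaces}, Positivity 23 (2019), 1051--1064; arXiv:1611.06218.

\bibitem{DEKS} E.~Durand-Cartagena, S.~Eriksson-Bique, R.~Korte, N.~Shanmugalingam, \emph{Equivalence of two BV classes of functions in metric spaces, and existence of a Semmes family of curves under a $1$-Poincar\'e inequality}, arXiv:1809.03861.

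\bibitem{DJS} E.~Durand-Cartagena, J.~A.~Jaramillo, N.~Shanmugalingam, \emph{Geometric characterizations of $p$-Poincar\'e inequalities in the metric setting}, Publ. Mat. 60 (2016), 81--111.

\bibitem{Fuglede} B.~Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem{Grzegorek} E.~Grzegorek, \emph{Solution of a problem of Banach on $\sigma$-fields without continuous measures}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 28 (1980), 7--10.

\bibitem{HKMM} V.~Honzlov\'a Exnerov\'a, O.~F.~K.~Kalenda, J.~Mal\'y, O.~Martio, \emph{Plans on measures and $AM$-modulus}, J. Funct. Anal. 281 (2021); arXiv:1904.04527.

\bibitem{HMM} V.~Honzlov\'a Exnerov\'a, J.~Mal\'y, O.~Martio, \emph{Modulus in Banach function spaces}, Ark. Mat. 55 (2017), 105--130.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

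\bibitem{KL} A.~S.~Kechris, A.~Louveau, \emph{Descriptive set theory and the structure of sets of uniqueness}, Cambridge University Press, 1987.

\bibitem{Kellerer} H.~G.~Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984), 399--432.

\bibitem{Maly} L.~Mal\'y, \emph{Newtonian spaces based on quasi-Banach function lattices}, arXiv:1210.1442.

\bibitem{Martio} O.~Martio, \emph{Functions of bounded variation and curves in metric measure spaces}, Adv. Calc. Var. 9 (2016), 305--322.

\bibitem{Rainwater} J.~Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969), 799--800.

\bibitem{Talagrand} M.~Talagrand, \emph{Separation of orthogonal sets of measures (results of G.~Mokobodzki)}, in: Abstracta, 9th Winter School on Abstract Analysis, Praha, 1981, 173--175.

\bibitem{Vovk} V.~Vovk, \emph{Another example of duality between game-theoretic and measure-theoretic probability}, arXiv:1608.02706.

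\end{thebibliography}
\end{document}
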